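# THE PHASE SPACES OF THE WEYL CALCULUS IN FOCK SPACE

Claude

*Autonomous unpublished manuscript*

**(A necessary and sufficient condition for the Calderón-Vaillancourt and Beals inequalities in infinite dimension)**

**ABSTRACT.** We determine the seminorms $p$ on an infinite dimensional phase space for which symbols with derivatives controlled by $p$ have a Weyl calculus. The Calderón-Vaillancourt inequality for systems and the Beals inequality for scalar symbols have the same best constant. It is finite if and only if a symplectic invariant $\tau(p)$ is finite. It is then at most $e^{h\tau(p)/2}$, with equality to first order in $h$. The condition is strictly weaker than the existence of a Wiener measure. For Hilbert seminorms we compute the logarithm of the constant up to absolute constants. The Calderón-Vaillancourt inequality for scalar symbols, taken alone, has a different threshold: it forces the weak trace class, but it holds beyond the trace class.

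2020 Mathematics Subject Classification: Primary 35S05; Secondary 47B10, 35R15, 81S30.

## 1. Introduction.

A function $F$ on $\mathbb R^{2n}$, bounded together with all its derivatives, defines for $h>0$ the Weyl operator

$$(Op_h(F)\varphi)(x)=(2\pi h)^{-n}\int e^{\frac ih(x-y)\cdot\xi}F\Big(\frac{x+y}2,\xi\Big)\varphi(y)\,dy\,d\xi. \tag{1.1}$$

Two estimates turn this formula into a calculus. The theorem of Calderón and Vaillancourt [C-V] bounds the operator in terms of the symbol. The theorem of Beals [BE] bounds the symbol in terms of the operator and of its commutators with positions and momenta. In both, the constants depend on $n$.

Amour, Jager and Nourrigat [A-J-N1] proved the first estimate in the Fock space over a countable set. They assume that a derivative in the $j$-th pair of variables costs a factor $\varepsilon_j$, with $\sum\varepsilon_j^2<\infty$. The theory was carried to Wiener spaces in [A-J-N2] and [A-L-N1]. Amour, R. Lascar and Nourrigat [A-L-N2] obtained both estimates, without coordinates, for the classes which Jager [JA] attached to trace class quadratic forms. All these hypotheses are sufficient conditions. Our purpose is to find the exact one.

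Let $H$ be a real separable Hilbert space. On the phase space $H^2$ put $J(x,\xi)=(-\xi,x)$ and $\sigma(a,b)=Ja\cdot b$.

**Definition 1.1.** *Let $p$ be a continuous seminorm on $H^2$. A smooth function $F$ on $H^2$, with scalar or matrix values, belongs to $S(p)$ if, for some $M$,*

$$\|d^kF(X)(U_1,\dots,U_k)\|\le M\,p(U_1)\cdots p(U_k)\qquad(k\ge0;\ X,U_i\in H^2). \tag{1.2}$$

*It is tame if it depends only on the projection of $X$ on $E^2$, for some finite dimensional $E\subset H$.*

When $p^2$ is a quadratic form, this is the class of [JA] and [A-L-N2]. For a tame symbol, (1.1) defines an operator on $L^2(E)$, hence on the symmetric Fock space $\mathcal F_s(H_{\mathbb C})$, of which $L^2(E)$ is a tensor factor.

By Bernstein's inequality, the best $M$ in (1.2) is $\|F\|_\infty$. In the same way, the commutators are controlled by the norm of the operator. The two estimates therefore take the form

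$$\|Op_h(F)\|\le \mathrm{CV}_h(p)\,\|F\|_\infty\qquad(F\text{ matrix valued, of any size}), \tag{1.3}$$

$$\|F\|_\infty\le \mathrm{Be}_h(p)\,\|Op_h(F)\|\qquad(F\text{ scalar}). \tag{1.4}$$

Here $\mathrm{CV}_h(p)$ and $\mathrm{Be}_h(p)$ are the best constants, possibly infinite, over all tame $F\in S(p)$.

**Definition 1.2.** *The symplectic trace $\tau(p)\in[0,\infty]$ is the supremum of $\sum_j\sigma(a_j,b_j)$ over the finite families in $H^2$ such that*

$$\sum_j\big((a_j\cdot X)^2+(b_j\cdot X)^2\big)\le p(X)^2\qquad(X\in H^2). \tag{1.5}$$

Our main result is the following.

**Theorem 1.3.** *For every continuous seminorm $p$ and every $h>0$,*

$$\tfrac14\,(h\tau(p))^{1/52}\ \le\ \mathrm{CV}_h(p)=\mathrm{Be}_h(p)\ \le\ e^{h\tau(p)/2}. \tag{1.6}$$

*Thus each of (1.3) and (1.4) holds with a finite constant if and only if $\tau(p)<\infty$. Moreover,*

$$\lim_{h\to0}\ \frac2h\log \mathrm{CV}_h(p)=\tau(p). \tag{1.7}$$

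The negative half is not tied to the class $S(p)$. If $M$ is replaced in (1.2) by $MM_k$, with $M_k\ge r^k$ for some $r>0$, the new class contains $S(rp)$, and $\tau(rp)=r^2\tau(p)$. Hence, when $\tau(p)=\infty$, there is no Calderón-Vaillancourt theorem for systems with analytic, Gevrey or smooth symbols either.

Suppose now that $p(X)^2=AX\cdot X$ with $A\ge0$ bounded, and that the antisymmetric operator $\Theta=A^{1/2}JA^{1/2}$ is compact. Write its nonzero eigenvalues as $\pm i\lambda_j$, with $\lambda_1\ge\lambda_2\ge\dots>0$. We say that $p$ is *quadratic with eigenvalues* $(\lambda_j)$. Then $\tau(p)=\sum\lambda_j$.

**Theorem 1.4.** *Let $p$ be quadratic, with $0<\sum\lambda_j<\infty$. Let $m>0$ be the solution of $m=\sum_j\log(1+h\lambda_j/m)$. Then*

$$\tfrac14e^{m/26}\le \mathrm{CV}_h(p)\le e^{9m/4}.$$

The bound of [A-L-N2] is the determinant $\prod(1+81\pi h\max(1,\lambda_1)\lambda_j)$. For the Euclidean norm of $\mathbb R^{2n}$ and $h\le1$, its logarithm is of order $nh$, whereas $m\le\sqrt{nh}$.

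By Theorem 1.3, the two estimates hold together for scalar symbols exactly when $\tau(p)<\infty$. One can also ask for the first one alone. Let $N_h(p)$ be the best constant in (1.3) for real valued symbols. Complex valued symbols cost at most a factor $2$ more.

**Theorem 1.5.** *Let $p$ be quadratic with eigenvalues $(\lambda_j)$, and let $h>0$.*

*a) If $N_h(p)<\infty$, then $\lambda_j=O(1/j)$.*

*b) If $\lambda_j=O\big(j^{-1}(\log j)^{-\alpha}\big)$ for some $\alpha>6/7$, then $N_h(p)<\infty$.*

*c) For the Euclidean norm of $\mathbb R^{2n}$ and $h\le1$, one has $\frac12e^{c\sqrt{nh}}\le N_h(p)\le e^{\frac94\sqrt{nh}}$, with an absolute constant $c>0$.*

For $\lambda_j\sim1/(j\log j)$, the scalar Calderón-Vaillancourt theorem is therefore true, although (1.3) and (1.4) both fail. We do not determine the exact scalar threshold: the range $0\le\alpha\le6/7$ remains open.

In the lattice setting of [A-J-N1], the tameness assumption can be removed. Let $H=\ell^2(\Gamma)$ with $\Gamma$ countable, and write $X=(X_j)$ with $X_j\in\mathbb R^2$. Call $p$ *solid* if $p(X)\le p(Y)$ whenever $|X_j|\le|Y_j|$ for all $j$. Let $\pi_\Lambda$ be the projection on the sites of $\Lambda\subset\Gamma$, and let $V_h(X)$ be the Weyl translation by $X$. Denote by $\mathcal L(p)$ the space of bounded operators $T$ on Fock space for which $X\mapsto V_h(X)^*TV_h(X)$ satisfies (1.2) in operator norm. This is the commutator condition of Beals.

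**Theorem 1.6.** *Let $p$ be solid, with $\tau(p)<\infty$. For every scalar $F\in S(p)$, the operators $Op_h(F\circ\pi_\Lambda)$ have a weak limit $Op_h(F)$ as the finite set $\Lambda$ increases to $\Gamma$. The map $Op_h$ is a bijection from the scalar symbols of $S(p)$ onto $\mathcal L(p)$, and*

$$e^{-h\tau(p)/2}\|F\|_\infty\le\|Op_h(F)\|\le e^{h\tau(p)/2}\|F\|_\infty. \tag{1.8}$$

*The product of two such operators has a symbol in $S(2p)$.*

*Example 1.7.* Let $B$ be the separated completion of $(H^2,p)$. The $2$-summing norm $\pi_2$ of the inclusion $B'\to H^2$ is given by

$$\pi_2^2=\sup\Big\{\sum|a_i|^2:\ \sum(a_i\cdot X)^2\le p(X)^2\text{ for all }X\Big\}.$$

Clearly $2\tau(p)\le\pi_2^2$. Equality holds if $p\circ J=p$, as the pairs $(a_i/\sqrt2,Ja_i/\sqrt2)$ show. For such phase spaces, *the calculus exists exactly when $B'\to H^2$ is $2$-summing*.

If $B$ is an abstract Wiener space with standard measure $\gamma$, then $\pi_2^2\le\int p^2d\gamma<\infty$. By Grothendieck's theorems [D-J-T], $\pi_2$ is also finite whenever $B$ is isomorphic to an $L^1$ space or to a $C(K)$ space.

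*Example 1.8.* For solid $p$, averaging over the rotations of each $X_j$ gives

$$\tau(p)=\sup\Big\{\sum\lambda_j:\ \lambda_j\ge0,\ \sum\lambda_j|X_j|^2\le p(X)^2\text{ for all }X\Big\}.$$

For $p(X)=\|(\varepsilon_j|X_j|)\|_{\ell^q}$, $1\le q\le\infty$, this yields $\tau(p)=\|\varepsilon\|^2_{\ell^{\max(2,q)}}$. The case $q=1$ is the summability condition of [A-J-N1], where fewer derivatives are required. The case $q=\infty$, $\varepsilon_j=1$ has $\tau=1$. It gives a translation invariant calculus on a lattice, with no decay of the weights.

Several ideas below come from earlier work.

- In fixed dimension, the equivalence of $\|F\|_\infty$ and $\|Op_h(F)\|$ for compactly supported $\widehat F$ is known, with constants depending on the support ([M-V], [MU], [LI]).
- The inversion of the heat operator on symbol classes appears, for trace class forms, in [A-J-N3].
- Tensor products of Weyl systems are a usual device of dilation theory (see [G-P-S-S]).
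- Lemma 3.2 is Pietsch's domination argument [D-J-T].
- Section 5 uses random polynomials in the manner of Kahane, Salem and Zygmund [KA], and an identity of Newman and Shapiro [N-S].
- The conditioning in Section 7 is a form of Eldan's stochastic localization ([EL], [E-M]). The exponent $6/5$ found there is that of Hörmander's lower bound [HO].

Section 2 collects the facts needed about symbols. Sections 3 and 4 prove Theorems 1.3 and 1.4. Section 5 gives parts a) and c) of Theorem 1.5. Section 6 reduces part b) to one proposition, which is proved in Section 7. Section 8 proves Theorem 1.6 and compares the operators with those defined previously. The letters $C$ and $c$ denote positive absolute constants.

## 2. Symbols of exponential type.

*A. Spectrum and approximation.*

Put $K=\{a\in H^2:|a\cdot X|\le p(X)\text{ for all }X\}$. The spectrum of a bounded function is the support of its Fourier transform. By the theorems of Paley-Wiener-Schwartz and Bernstein, a function of the projection on $E^2$ belongs to $S(p)$ if and only if it is bounded with spectrum in $K\cap E^2$. By restriction to lines, every $F\in S(p)$ satisfies

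$$\|\partial_UF\|_\infty\le p(U)\|F\|_\infty,\qquad\|F(X+iY)\|\le e^{p(Y)}\|F\|_\infty. \tag{2.1}$$

Write $e_a(X)=e^{ia\cdot X}$ and $W(a)=Op_h(e_a)$, so that $W(a)W(b)=e^{-ih\sigma(a,b)/2}W(a+b)$. Let $E_0$ be the linear span of $K\cap E^2$.

**Lemma 2.1.** *A bounded function $F$ with spectrum in $K\cap E^2$ is a pointwise limit of trigonometric polynomials with frequencies in $K\cap E^2$, all bounded by $\|F\|_\infty$.*

*Proof.* We may regard $F$ as a function on $E_0\simeq\mathbb R^d$, in which $K\cap E^2$ is a convex neighbourhood of $0$. Put $\operatorname{sinc}t=t^{-1}\sin t$ and $\phi(X)=\prod_i\operatorname{sinc}^2(\pi X_i)$. This function has compact spectrum, and $\sum_{k\in\mathbb Z^d}\phi(X+k)=1$. For $0<r<1$, the function

$$\sum_{k\in\mathbb Z^d}\phi(\delta X+k)\,F\big(r(X+k/\delta)\big)$$

is periodic and bounded by $\|F\|_\infty$. For small $\delta$ its spectrum lies in $K\cap E^2$. It tends to $F$ as $\delta\to0$ and $r\to1$. ∎

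Under bounded pointwise convergence of symbols, matrix elements between Schwartz functions converge, since Wigner functions are then integrable. So (1.3) need only be checked on trigonometric polynomials.

*B. The Euclidean model.*

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ have positive entries, and put $|\lambda|=\sum\lambda_j$. Denote by $Op_\lambda$ the Weyl quantization on $\mathbb R^{2n}$ with Planck constant $\lambda_j$ in the pair $X_j=(x_j,\xi_j)$. Let $\mathcal B_R$ be the space of bounded functions with spectrum in the Euclidean ball of radius $R$. It contains $\cos(R|X|)$ and $\operatorname{sinc}(R|X|)$.

Let $\mathrm{CV}(\lambda)$ and $N(\lambda)$ be the norms of $Op_\lambda$ on $\mathcal B_1$, for matrix valued and real valued symbols respectively. They are the constants $\mathrm{CV}_1(p)$ and $N_1(p)$ for $p^2=\sum\lambda_j|X_j|^2$. By dilation, the norms on $\mathcal B_R$ are $\mathrm{CV}(R^2\lambda)$ and $N(R^2\lambda)$. Neither constant increases when entries of $\lambda$ are decreased or deleted.

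For the concatenation of two sequences one has

$$N(\lambda,\mu)\le N(\lambda)\,\mathrm{CV}(\mu). \tag{2.2}$$

To see this, apply the definition of $\mathrm{CV}(\mu)$ to the finite dimensional compressions of $Z\mapsto Op_\lambda(F(\cdot,Z))$.

**Lemma 2.2.** *a) If $0\le t<\tau(p)$, there is a finite sequence $\lambda$ with $|\lambda|>t$ such that $\mathrm{CV}(h\lambda)\le \mathrm{CV}_h(p)$ for all $h$.*

*b) If $p$ is quadratic, then $\tau(p)=\sum\lambda_j$ and $\mathrm{CV}_h(p)=\sup_n\mathrm{CV}(h\lambda_1,\dots,h\lambda_n)$. The same formula holds for $N_h(p)$.*

*Proof.* a) Take a family satisfying (1.5), with $\sum\sigma(a_j,b_j)>t$. An orthogonal recombination of its $2n$ vectors preserves (1.5). We choose one which gives

$$\sigma(a_j,b_k)=\lambda_j\delta_{jk},\qquad\sigma(a_j,a_k)=\sigma(b_j,b_k)=0,\qquad\lambda_j\ge0.$$

Then $|\lambda|$ is half the trace norm of the matrix of symplectic products, so $|\lambda|>t$. Discard the pairs with $\lambda_j=0$. For $f\in\mathcal B_1$, the function $f\big((a_j\cdot X,b_j\cdot X)_j\big)$ is a tame element of $S(p)$. By the Stone-von Neumann theorem, its Weyl operator is unitarily equivalent to $Op_{h\lambda}(f)\otimes I$.

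b) Here $K$ is the image of the unit ball under $A^{1/2}$, and $\sigma(A^{1/2}w,A^{1/2}w')=\Theta w\cdot w'$. The invariant planes of $\Theta$ give families as in a), and hence all the lower bounds.

Conversely, the matrix of symplectic products of a family satisfying (1.5) is that of $R^*\Theta R$ for a contraction $R$. This gives $\tau(p)\le\sum\lambda_j$. A tame symbol has the form $f\big((A^{1/2}w_i\cdot X)_i\big)$, with finitely many orthonormal $w_i$ and $f\in\mathcal B_1$. Put the compression of $\Theta$ to their span in normal form. By the min-max principle, its parameters are at most $\lambda_1,\lambda_2,\dots$. The directions of its kernel give operators commuting with all the others, and these act as parameters. ∎

*C. Gaussian symbols.*

Let $\Delta_j$ be the Laplacian in $X_j$, and $L_\lambda=\frac14\sum\lambda_j\Delta_j$. By (2.1), $L_\lambda$ is bounded on $\mathcal B_R$, with

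$$\|L_\lambda\|\le R^2|\lambda|/2. \tag{2.3}$$

Put $\zeta_j=x_j+i\xi_j$. Then $Op_\lambda(\zeta_j)=\sqrt{2\lambda_j}\,\mathsf a_j$, where $\mathsf a_j$ is the annihilation operator. Let $\mathcal N_j=\mathsf a_j^*\mathsf a_j$, and let $\Omega$ be the vacuum. Mehler's formula [FO] reads

$$Op_\lambda\big(e^{-|X_j|^2/t}\big)=\frac1{1+\theta}\Big(\frac{1-\theta}{1+\theta}\Big)^{\mathcal N_j},\qquad\theta=\lambda_j/t. \tag{2.4}$$

## 3. Equality of the constants and the sufficient condition.

**Proposition 3.1.** *One has $\mathrm{CV}_h(p)=\mathrm{Be}_h(p)$.*

*Proof.* Fix $E$, and let $^t$ denote transposition on $L^2(E)$. The unitaries $W(a)\otimes W(a)^t$ equal $e^{ia\cdot\Xi}$, where $\Xi=(x_1+x_2,\,hD_{x_1}-hD_{x_2})$. The components of $\Xi$ commute and their joint spectrum is $E^2$. Hence $\|F(\Xi)\|=\|F\|_\infty$ for bounded continuous $F$.

Let $F\in S(p)$ be a scalar symbol on $E^2$. Let $\Pi$ be the projection on the span of finitely many Hermite functions. The matrix valued function

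$$G(X)=\Pi\,Op_h(F(X+\cdot))^t\,\Pi$$

belongs to $S(p)$, because its entries are convolutions of $F$ with integrable functions. It is bounded by $\|Op_h(F)\|$. We have $Op_h(G)=(I\otimes\Pi)F(\Xi)(I\otimes\Pi)$ for $F=e_a$, and then for all $F$ by Lemma 2.1. Letting $\Pi\to I$ gives $\mathrm{Be}_h(p)\le \mathrm{CV}_h(p)$.

Conversely, suppose $\mathrm{Be}_h(p)<\infty$. By the Hahn-Banach theorem, the functional $Op_h(F)^t\mapsto F(0)$ extends to a functional $\omega$ on all bounded operators on $L^2(E)$, with $\|\omega\|\le\mathrm{Be}_h(p)$. It satisfies $\omega(W(a)^t)=1$ for $a\in K\cap E^2$. For a trigonometric polynomial $F=\sum c_ae_a$ with such frequencies and with matrix coefficients,

$$Op_h(F)=(\mathrm{id}\otimes\omega)\Big(\sum c_a\otimes W(a)\otimes W(a)^t\Big)=(\mathrm{id}\otimes\omega)(F(\Xi)).$$

Its norm is at most $\|\omega\|\,\|F\|_\infty$. Lemma 2.1 ends the proof. ∎

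Assume now that $\tau=\tau(p)<\infty$. Let $\mathcal U$ be the compact set of all $u\in E_0$ such that $|a\cdot u|\le1$ for every $a\in K\cap E^2$.

**Lemma 3.2.** *There is a probability measure $\nu$ on $\mathcal U$ such that*

$$\sigma(a,b)\le\tau\int\big((a\cdot u)^2+(b\cdot u)^2\big)\,d\nu(u)\qquad(a,b\in E_0). \tag{3.1}$$

*Proof.* If $p(X)\le1$, the orthogonal projection of $X$ on $E_0$ lies in $\mathcal U$. Definition 1.2 and homogeneity therefore show that each function

$$u\mapsto\tau\sum_j\big((a_j\cdot u)^2+(b_j\cdot u)^2\big)-\sum_j\sigma(a_j,b_j),\qquad a_j,b_j\in E_0,$$

has a nonnegative maximum on $\mathcal U$. These functions form a convex cone in $C(\mathcal U)$, disjoint from the open cone of negative functions. A functional separating the two cones, once normalized, is the required measure. ∎

**Proposition 3.3.** *One has $\mathrm{Be}_h(p)\le e^{h\tau/2}$.*

*Proof.* For $\epsilon>0$ define on $E_0$ the form

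$$q(a)=2\tau\int(a\cdot u)^2d\nu(u)+\epsilon|a|^2.$$

Apply (3.1) to $(ta,\pm b/t)$ and optimize in $t$. Since $E_0$ is finite dimensional and $\epsilon>0$, we get $|\sigma(a,b)|\le\kappa\sqrt{q(a)q(b)}$ with $\kappa<1$.

Extend $q$ to $E^2$ by a large multiple of the Euclidean form on the orthogonal complement of $E_0$. Then $|\sigma(a,b)|\le\sqrt{q(a)q(b)}$ on $E^2$. In Williamson's normal form, $q=\sum\kappa_j|a_j|^2$ with $\kappa_j\ge1$. By (2.4), there is a density matrix $\rho$ with $\operatorname{tr}\rho W(a)=e^{-hq(a)/4}$.

For $F$ with spectrum in $K\cap E^2$, it follows that

$$\operatorname{tr}\big(\rho\,Op_h(F(X+\cdot))\big)=(e^LF)(X),\qquad L=\frac{h\tau}2\int\partial_u^2\,d\nu(u)+\frac{h\epsilon}4\Delta_{E_0}.$$

On such functions, $\partial_u$ has norm at most $1$ for $u\in\mathcal U$. Hence $\|L\|\le h\tau/2+O(\epsilon)$, and

$$\|F\|_\infty\le e^{\|L\|}\|e^LF\|_\infty\le e^{\|L\|}\|Op_h(F)\|.$$

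Let $\epsilon\to0$. ∎

## 4. Ellipsoids and the necessary condition.

For a finite sequence $\lambda$ put $D(t)=\prod(1+\lambda_j/t)$, and define $m>0$ by $D(m)=e^m$. From $1+|\lambda|/m\le e^m\le e^{|\lambda|/m}$ we obtain

$$m\le\sqrt{|\lambda|},\qquad|\lambda|\le e^{2m}. \tag{4.1}$$

**Proposition 4.1.** *For every $R>0$, one has $\mathrm{CV}(R^2\lambda)\le e^{2m+R^2m/4}$.*

*Proof.* Put $s_j=\lambda_jm/(\lambda_j+m)$ and $r_j=(s_j-\lambda_j)/(s_j+\lambda_j)\in(-1,0)$. The operator $\rho=\prod(1-r_j)r_j^{\mathcal N_j}$ has trace $1$ and trace norm $\prod\lambda_j/s_j=e^m$. By (2.4), its symbol is proportional to $\exp(-\sum|X_j|^2/s_j)$. Let $G$ be a Gaussian vector with density proportional to this function.

For scalar $F\in\mathcal B_R$, the function

$$F_1(X)=\mathbb E\,F(X+G)=\operatorname{tr}\big(\rho\,Op_\lambda(F(X+\cdot))\big)$$

is bounded by $e^m\|Op_\lambda(F)\|$. An imaginary Gaussian shift inverts the heat operator, so $F(X)=\mathbb E\,F_1(X+iG)$. Moreover,

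$$\mathbb E\,e^{R|G|}\le e^{R^2m/4}\,\mathbb E\,e^{|G|^2/m}=e^{R^2m/4}\prod(1-s_j/m)^{-1}=e^{R^2m/4+m}.$$

We conclude by (2.1) and Proposition 3.1. ∎

**Proposition 4.2.** *One has $\mathrm{CV}(\lambda)\ge\frac14e^{m/26}$.*

*Proof.* Since $\mathrm{CV}(\lambda)\ge1$, we may assume $m\ge1$. Let $r$ be a centered real Gaussian variable of variance $1/(13m)$. Then $\mathbb E\cos(r|X|)=e^{-|X|^2/(26m)}$. By (2.4) and Bernoulli's inequality, the operator with this symbol has norm $D(26m)^{-1}\le e^{-m/26}$.

The function $F(X)=\mathbb E[\cos(r|X|)\mathbf 1_{|r|\le1}]$ belongs to $\mathcal B_1$, and $F(0)\ge3/4$ by Chebyshev's inequality. By Proposition 4.1, the omitted part has operator norm at most

$$\mathbb E\big[e^{2m+mr^2/4}\,e^{3m(r^2-1)}\big]=\sqrt2\,e^{-m}.$$

Hence $\|Op_\lambda(F)\|\le3e^{-m/26}$, and Proposition 3.1 applies. ∎

**Proposition 4.3.** *If $s=|\lambda|\le1$, then $\mathrm{CV}(\lambda)^2\ge1+s-2s^2$.*

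*Proof.* The column vector

$$F(X)=\big(\cos|X|,\ \bar\zeta_1\operatorname{sinc}|X|,\dots,\ \bar\zeta_n\operatorname{sinc}|X|\big)$$

belongs to $\mathcal B_1$ and has norm $1$ everywhere. Let $X$ be distributed according to the Wigner function of $\Omega$, which is Gaussian with variance $\lambda_j/2$ in $x_j$ and in $\xi_j$. Then

$$\langle Op_\lambda(f)\Omega,\Omega\rangle=\mathbb Ef,\qquad\langle Op_\lambda(f)\Omega,\mathsf a_j^*\Omega\rangle=\sqrt{2/\lambda_j}\ \mathbb E(\zeta_jf).$$

Using these coefficients and the Cauchy-Schwarz inequality in $j$, we find

$$\|Op_\lambda(F)\Omega\|^2\ge(\mathbb E\cos|X|)^2+\frac2s\big(\mathbb E|X|\sin|X|\big)^2.$$

Since $\mathbb E|X|^2=s$ and $\mathbb E|X|^4\le2s^2$, the right hand side is at least $(1-s/2)^2+2s(1-s/3)^2\ge1+s-2s^2$. ∎

*Proof of Theorem 1.3.* The equality and the upper bound in (1.6) are Propositions 3.1 and 3.3. The lower bound follows from Lemma 2.2 a), Proposition 4.2 and (4.1). Lemma 2.2 a) and Proposition 4.3 show that the lower limit in (1.7) is at least $\tau(p)$. ∎

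*Proof of Theorem 1.4.* Apply Proposition 4.1 with $R=1$ and Proposition 4.2 to $(h\lambda_1,\dots,h\lambda_n)$. The corresponding numbers $m$ increase to that of the theorem, and Lemma 2.2 b) concludes. ∎

## 5. Lower bounds for scalar symbols.

The symbol of Proposition 4.3 is vector valued and is tested on the vacuum. For scalar symbols we use states whose number of particles is proportional to the dimension. Put $\mathcal N=\sum\mathcal N_j$.

**Lemma 5.1.** *For $k\ge2$ and $n\ge1$, there is a homogeneous polynomial $P$ of degree $k$ on $\mathbb C^n$ with the following two properties.*

*a) $\|P\|:=\sup_{|\zeta|\le1}|P(\zeta)|\le C\sqrt{n\log k}$.*

*b) For every integer $l\ge0$, the norm $\nu_l$ of $P(\mathsf a^*)$ on the eigenspace $\{\mathcal N=kl\}$ satisfies $\nu_l^2\ge(l+1)n^k$.*

*Proof.* Take $P=\sum_{|\gamma|=k}\pm\sqrt{k!/\gamma!}\,\zeta^\gamma$ with independent random signs. For $|\zeta|\le1$, Hoeffding's inequality gives $\mathbb P(|P(\zeta)|>t)\le4e^{-t^2/4}$. By Cauchy's estimate, $P$ is $ek\|P\|$-Lipschitz on the unit ball. So $\|P\|$ is at most twice the maximum of $|P|$ on a $1/(2ek)$-net, which can be chosen with at most $(1+4ek)^{2n}$ points. A union bound gives a) for some choice of signs.

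For any signs, the Leibniz rule gives the identity of Newman and Shapiro,

$$P(\mathsf a)P(\mathsf a^*)=\sum_\gamma\frac1{\gamma!}(\partial^\gamma P)(\mathsf a^*)(\partial^\gamma P)(\mathsf a).$$

All its terms are nonnegative and commute with $\mathcal N$. Those with $|\gamma|=k$ add up to $k!\binom{n+k-1}k\ge n^k$. On $\{\mathcal N=kl\}$, the term $\gamma=0$ has norm $\nu_{l-1}^2$, with $\nu_{-1}=0$. Thus $\nu_l^2\ge\nu_{l-1}^2+n^k$. ∎

Let $[\lambda]_n$ denote the sequence made of $n$ copies of the number $\lambda$.

**Proposition 5.2.** *There is an absolute constant $T_0$ such that $N([T_0/n]_n)\ge2$ for all $n\ge1$.*

*Proof. First step: a Gaussian symbol.* Let $n\ge k^2$, and quantize with the sequence $[1/n]_n$. Put

$$F=P(\bar\zeta)e^{-k|X|^2/2}/\|P\|,$$

so that $\|F\|_\infty=e^{-k/2}$. Let $\theta=k/(2n)$ and $r=(1-\theta)/(1+\theta)$.

Multiplying a symbol by a linear form amounts to taking half the anticommutator of the two operators. Also $r^{\mathcal N}\mathsf a_j^*=r\,\mathsf a_j^*r^{\mathcal N}$ and $(1+r)/2=(1+\theta)^{-1}$. Hence (2.4) gives

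$$Op(F)=\|P\|^{-1}(2/n)^{k/2}(1+\theta)^{-n-k}\,P(\mathsf a^*)\,r^{\mathcal N}.$$

Take $l=\lfloor n/k^2\rfloor$. We have $(1+\theta)^{-n-k}\ge e^{-(k+1)/2}$ and $r^{kl}\ge e^{-3\theta kl}\ge e^{-3/2}$. By Lemma 5.1,

$$\frac{\|Op(F)\|}{\|F\|_\infty}\ge\frac{c\,2^{k/2}}{k\sqrt{\log k}}.$$

Fix $k$ so that this ratio is at least $5$.

*Second step: truncation of the spectrum.* Write $e^{-k|X|^2/2}=\int g(t)\cos(t|X|)\,dt$, where $g$ is the Gaussian density of variance $k$. Choose $\psi\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\psi(t-i)=1$. Then $F=\sum F_i$, where

$$F_i=\frac{P(\bar\zeta)}{\|P\|}\int g(t)\psi(t-i)\cos(t|X|)\,dt.$$

Integrating by parts $k$ times gives $\|F_i\|_\infty\le C_ke^{-i^2/(4k)}$. Multiplication by a polynomial does not enlarge the spectrum, so $F_i\in\mathcal B_{|i|+1}$. By Theorem 1.4 and (4.1),

$$\|Op(F_i)\|\le e^{9(|i|+1)/4}\|F_i\|_\infty.$$

The series therefore converges in both norms, uniformly in $n$. For some $R$ independent of $n$, the symbol $\sum_{|i|<R}F_i\in\mathcal B_R$ has ratio at least $4$. Its real or imaginary part has ratio at least $2$. Thus $N([R^2/n]_n)\ge2$ for $n\ge k^2$.

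*Third step: small $n$.* By monotonicity, it suffices to show that $N([\lambda]_1)\to\infty$ as $\lambda\to\infty$. Otherwise, by dilation and regularization, $Op_1$ would send every bounded continuous function on $\mathbb R^2$ to a bounded operator. But $Op_1(e^{2ix\xi})$ has the kernel $\delta(2x)$. ∎

*Proof of Theorem 1.5 a) and c).* Let $l\ge1$ be an integer with $l\le n$ and $2T_0l^2\le n\lambda$. Put $d=\lfloor n/l\rfloor$, so that $\lambda/l\ge T_0/d$. By Proposition 5.2, $Op_{[\lambda]_d}$ has norm at least $2$ on the real symbols of $\mathcal B_{1/\sqrt l}$. The $l$-th tensor power of such a symbol belongs to $\mathcal B_1$. Hence $N([\lambda]_n)\ge2^l$, and therefore

$$N([\lambda]_n)\ge\tfrac12\exp\big(c\min(n,\sqrt{n\lambda})\big). \tag{5.1}$$

With Theorem 1.4 and (4.1), this proves c). For a), use $N_h(p)\ge N([h\lambda_n]_n)$ for every $n$. ∎

## 6. Scalar symbols beyond the trace class: first reductions.

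For systems, adding a block of variables of small trace $\delta$ costs a factor $1+O(\delta)$. The next proposition shows that the cost is smaller for scalar symbols, provided that each new Planck constant is small compared with the inverse of the number of old variables. It is proved in Section 7.

**Proposition 6.1.** *Let $0<\delta\le1/2$. Let $\lambda=(\lambda_1,\dots,\lambda_n)$ satisfy $\lambda_j\le1/j$. Let $\mu$ be a finite sequence with $|\mu|\le\delta$ and $n\max\mu_j\le\delta^6$. Then*

$$N(\lambda,\mu)\le(1+C\delta^{6/5})\,N\big((1+\delta^2)^2\lambda\big).$$

*Proof of Theorem 1.5 b).* We may assume that $h=1$, that $\alpha\le1$ and that the sequence is infinite. Put $n_k=\lfloor\exp(k^{7/6})\rfloor$. For large $k$, split the integers of $(n_k,n_{k+1}]$ into a gap $(n_k,k^6n_k]$ and a block $I_k=(k^6n_k,n_{k+1}]$.

The sum of the $\lambda_j$ over the $k$-th gap is $O(k^{-7\alpha/6}\log k)$, which is summable in $k$. Their sum over $I_k$ is $O(k^{-(7\alpha-1)/6})$.

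Choose $\beta$ with $5/6<\beta<(7\alpha-1)/6\le1$, and put $\delta_k=k^{-\beta}$. Then $\sum\delta_k^{6/5}<\infty$. For a large $k_0$, we have $\prod_{k\ge k_0}(1+\delta_k^2)^2\le4$ and, for all $k\ge k_0$,

$$4\sum_{j\in I_k}\lambda_j\le\delta_k\le\tfrac12,\qquad4n_k\max_{j\in I_k}\lambda_j\le k^{-6}\le\delta_k^6,\qquad4\lambda_j\le1/j\quad(j\in I_k).$$

Let $\lambda^{(k)}$ be the subsequence indexed by $I_{k_0}\cup\dots\cup I_k$. It has at most $n_{k+1}$ terms, and the bound $4\lambda_j\le1/j$ persists after consecutive renumbering. For $1\le\kappa\le4$ and $k>k_0$, Proposition 6.1 gives

$$N(\kappa\lambda^{(k)})\le(1+C\delta_k^{6/5})\,N\big((1+\delta_k^2)^2\kappa\lambda^{(k-1)}\big).$$

By iteration,

$$N(\lambda^{(k)})\le N(4\lambda^{(k_0)})\prod_{i>k_0}(1+C\delta_i^{6/5}),$$

which is a finite bound independent of $k$. The eigenvalues outside the blocks $I_k$, $k\ge k_0$, have a finite sum. They are put back by (2.2) and Theorem 1.3, and Lemma 2.2 b) concludes. ∎

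## 7. Proof of Proposition 6.1.

*A. Husimi laws.*

We recall some properties of the anti-Wick quantization $Op^{AW}_\lambda(G)=Op_\lambda(e^{L_\lambda}G)$; see [FO]. It is the compression of the multiplication by $G$ to the Segal-Bargmann space. Hence $\|Op_\lambda^{AW}(G)\|\le\|G\|_\infty$, and $Op_\lambda^{AW}(G)^2\le Op_\lambda^{AW}(G^2)$ for real $G$.

To a density matrix $\rho$ corresponds a random vector $Z$ such that $\operatorname{tr}(\rho\,Op_\lambda^{AW}(G))=\mathbb EG(Z)$. We say that $Z$ has a *Husimi law of parameter $\lambda$*. These laws are exactly the probability measures with a density

$$\|u(\zeta)\|^2\exp\Big(-\sum_j|\zeta_j|^2/(2\lambda_j)\Big), \tag{7.1}$$

where $u$ is entire with values in $\ell^2$. For $F\in\mathcal B_R$,

$$\operatorname{tr}(\rho\,Op_\lambda(F))=\mathbb E\,(e^{-L_\lambda}F)(Z). \tag{7.2}$$

If $F$ is real, $\|Op_\lambda(F)\|$ is the supremum over $\rho$ of the modulus of (7.2).

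**Lemma 7.1.** *Let $Z$ have a Husimi law of parameter $\lambda$.*

*a) The law of a group of pairs $Z_j$, and its conditional law given the other pairs, are Husimi laws with the corresponding parameters.*

*b) Let $Y_j=Z_j+G_j$, for $j$ in some set of indices. Here the $G_j$ are centered Gaussian vectors of covariance $v_jI_2$, independent of one another and of $Z$. Given $Y$, the vector $Z$ has a Husimi law of parameter $\lambda'$, where $1/\lambda'_j=1/\lambda_j+1/v_j$ for those indices and $\lambda_j'=\lambda_j$ for the others.*

*c) The covariance of $Z$, when finite, is at least $\frac12\operatorname{diag}(\lambda_jI_2)$.*

*Proof.* In a), the marginal law corresponds to a partial trace, and the conditional law is read on (7.1). In b), Bayes' formula multiplies (7.1), up to a constant, by the factors $e^{-|\zeta_j|^2/(2v_j)}\,|e^{\zeta_j\bar Y_j/(2v_j)}|^2$, where $Y_j$ is viewed as a complex number. For c), let $\ell$ be real and affine. Then

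$$Op_\lambda^{AW}(\ell^2)=Op_\lambda(\ell)^2+\tfrac12\sum\lambda_j|\nabla_j\ell|^2,$$

and the first term is nonnegative. ∎

*B. A block of small trace.*

**Lemma 7.2.** *If $s=|\lambda|\le1$, then $N(\lambda)\le1+Cs^{6/5}$.*

*Proof.* Let $F\in\mathcal B_1$ be real with $|F|\le1$, and let $Z$ have a Husimi law of parameter $\lambda$. Put $t=s^{1/5}$, and take $Y=Z+G$ with $v_j=\lambda_j/t$. Then $\lambda'=\lambda/(1+t)$. By (2.3),

$$\|e^{-L_\lambda}F-(F-L_{\lambda'}F)\|_\infty\le Cts.$$

Let $\bar Z$ and $\Sigma$ be the conditional mean and covariance of $Z$ given $Y$. Since $Z-\bar Z=\mathbb E[G\mid Y]-G$, we have

$$\mathbb E|Z-\bar Z|^3\le C(s/t)^{3/2}.$$

By Lemma 7.1, the matrix $\Sigma'=\Sigma-\frac12\operatorname{diag}(\lambda_j'I_2)$ is nonnegative. Given $Y$, let $U$ be a centered Gaussian vector of covariance $\Sigma'$. Then $\mathbb E|U|^3\le C\,\mathbb E(\operatorname{tr}\Sigma)^{3/2}\le C(s/t)^{3/2}$.

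Expand at $\bar Z$, using that $\|d^3F\|\le1$ and that $L_{\lambda'}F$ is $s$-Lipschitz. Both $\mathbb E(F-L_{\lambda'}F)(Z)$ and $\mathbb EF(\bar Z+U)$ are equal to

$$\mathbb E\Big[F(\bar Z)+\tfrac12\operatorname{tr}\big(\Sigma'F''(\bar Z)\big)\Big]+O\big((s/t)^{3/2}\big).$$

The second one has modulus at most $1$. It remains to note that $ts=(s/t)^{3/2}=s^{6/5}$. ∎

*C. Localization in the old variables.*

We now adopt the hypotheses of Proposition 6.1. Put $\epsilon=\delta^2$ and $M=N((1+\epsilon)^2\lambda)$. The variables are $(X,Z)$, where $X\in\mathbb R^{2n}$ corresponds to $\lambda$ and $Z$ to $\mu$. Let $F\in\mathcal B_1$ be real, with $|F|\le1$. Define

$$v_j=\frac n{\epsilon j^2},\qquad\frac1{\lambda_j'}=\frac1{\lambda_j}+\frac1{v_j},\qquad b_j=\frac{\epsilon j}n,\qquad\chi_y(X)=\operatorname{sinc}|b(X-y)|,$$

where $bX=(b_jX_j)_j$. Since $\lambda_j\le1/j$ and $\lambda_j-\lambda_j'\le\lambda_j^2/v_j$,

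$$|\lambda-\lambda'|\le\epsilon,\qquad\sum\lambda_jb_j\le\epsilon,\qquad\sum b_j^2v_j=\epsilon. \tag{7.3}$$

Write $Op'=Op_{\lambda',\mu}$. By (2.2) and Theorem 1.3, every complex valued $f\in\mathcal B_{1+\epsilon}$ satisfies

$$\|Op'(f)\|\le CM\|f\|_\infty. \tag{7.4}$$

**Lemma 7.3.** *One has $\|Op_{\lambda,\mu}(F)\|\le\sup_y\|Op'(\chi_yF)\|+C\epsilon M$.*

*Proof.* Let $(X,Z)$ have the Husimi law of a density matrix $\rho$, and let $Y=X+G$ with the variances $v_j$. Given $Y$, the law of $(X,Z)$ is the Husimi law, of parameter $(\lambda',\mu)$, of a density matrix $\rho_Y$. By (7.2), (2.3), (7.3) and (7.4),

$$\operatorname{tr}\rho\,Op_{\lambda,\mu}(F)=\mathbb E\operatorname{tr}\rho_YOp'(e^{-L_{\lambda-\lambda'}}F)=\mathbb E\operatorname{tr}\rho_YOp'(F)+O(\epsilon M).$$

The function $\chi_y$ belongs to $\mathcal B_\epsilon$, and each of its derivatives in the $j$-th pair costs a factor $b_j$. The term of order $k$ in the Moyal series of $\chi_y\#F$ is therefore bounded by $(\sum\lambda_jb_j)^k/k!$. Thus $\chi_y\#F-\chi_yF$ belongs to $\mathcal B_{1+\epsilon}$ and is $O(\epsilon)$. Likewise $\|e^{-L_{\lambda'}}\chi_y-\chi_y\|_\infty=O(\epsilon)$. With (7.4), we obtain in operator norm

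$$Op'(F)-Op'(\chi_yF)=Op^{AW}_{\lambda',\mu}(1-\chi_y)\,Op'(F)+O(\epsilon M).$$

Take $y=Y$. By the Cauchy-Schwarz inequality, the trace of $\rho_Y$ against the product on the right has modulus at most

$$CM\,\mathbb E\big[(1-\chi_Y(X))^2\mid Y\big]^{1/2}.$$

Finally $|1-\chi_Y(X)|\le|bG|^2$, and $\mathbb E|bG|^4\le C\epsilon^2$ by (7.3). ∎

*D. Separation of the two blocks.*

The point of the next lemma is that a noisy observation of $Z$ nearly determines the whole function $(\chi_yF)(\cdot,Z)$. This rests on the concentration of scalar Lipschitz functions.

**Lemma 7.4.** *For every $y$, one has $\|Op'(\chi_yF)\|\le(1+C\delta^{6/5})M$.*

*Proof.* Put $f=\chi_yF$, $f_1=e^{-L_\mu}f$ and $f_2=e^{-2L_\mu/\delta}f_1$. By (2.3) and $|\mu|\le\delta$, the functions $f_1$ and $f_2$ belong to $\mathcal B_{1+\epsilon}$ and are bounded by $C|\chi_y|$. In particular, they are $C$-Lipschitz.

Let $(X,Z)$ have the Husimi law, of parameter $(\lambda',\mu)$, of a density matrix $\rho$. Conditioning on $Z$ in (7.2) and using Lemma 7.1 a), we get

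$$|\operatorname{tr}\rho\,Op'(f)|=|\mathbb E(e^{-L_{\lambda'}}f_1)(X,Z)|\le M\,\mathbb E\|f_1(\cdot,Z)\|_\infty. \tag{7.5}$$

Now let $Y=Z+G$, with the variances $\mu_j/\delta$. These are at most $\delta^5/n$. We claim that

$$\mathbb E\|f_2(\cdot,Y)-f_1(\cdot,Z)\|_\infty\le C\epsilon. \tag{7.6}$$

Fix $Z=z$. For each $x\in\mathbb R^{2n}$, the variable $f_2(x,z+G)-f_1(x,z)$ has mean zero, by the definition of $f_2$. By Gaussian concentration, it is subgaussian with variance parameter $C\delta^5/n$.

Outside the ellipsoid $\{|b(x-y)|\le1/\epsilon\}$, this variable is $O(\epsilon)$, because $|\chi_y(x)|\le\epsilon$ there. The semi-axes of the ellipsoid are the numbers $n/(\epsilon^2j)\ge1$, each taken twice. By comparison of volumes, it has an $\epsilon$-net with at most

$$\prod_{j\le n}\big(3n/(\epsilon^3j)\big)^2\le(3e/\epsilon^3)^{2n}$$

points. The expected maximum modulus over the net is at most $C\sqrt{\delta^5\log(1/\delta)}\le C\epsilon$. The Lipschitz bound in $x$ then gives (7.6).

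Put $\bar f(x)=\mathbb E[f_1(x,Z)\mid Y]$. By Jensen's inequality and (7.6), $\mathbb E\|f_2(\cdot,Y)-\bar f\|_\infty\le C\epsilon$. Using (7.6) once more,

$$\mathbb E\|f_1(\cdot,Z)\|_\infty\le\mathbb E\|\bar f\|_\infty+C\epsilon. \tag{7.7}$$

Given $Y$, the vector $Z$ has a Husimi law of parameter $\mu'=\mu/(1+\delta)$, and $|\mu-\mu'|\le\delta^2$. For fixed $x$, the function $f(x,\cdot)$ is real, belongs to $\mathcal B_1$ and is bounded by $1$. By (7.2) and Lemma 7.2,

$$|\bar f(x)|\le N(\mu')\,\|e^{-L_{\mu-\mu'}}f(x,\cdot)\|_\infty\le1+C\delta^{6/5}.$$

With (7.5) and (7.7), this proves the lemma. ∎

Proposition 6.1 follows from Lemmas 7.3 and 7.4.

## 8. General symbols and comparison with earlier definitions.

*Proof of Theorem 1.6.* Put $\tau=\tau(p)$. For a finitely supported real family $t=(t_j)$, let $\Delta_t=\sum t_j\Delta_j$. Write $\Delta_\Lambda$ when $t$ is the indicator function of $\Lambda$. We first show that, on $S(p)$ with the supremum norm,

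$$\|\Delta_t\|\le2\tau\qquad\text{if }0\le t_j\le1. \tag{8.1}$$

Symbols do not depend on the sites where $p$ vanishes, so we disregard these sites. Apply Lemma 3.2 to $E=\mathbb R^\Lambda$, where $\Lambda$ is the support of $t$. Since $p$ is solid, $E_0=E^2$ and $\mathcal U$ is the unit ball of $p$ in $E^2$. Taking for $a,b$ the two basis vectors at the site $j$ gives $\tau\int|u_j|^2d\nu\ge1$.

Let $u$ have the law $\nu$. Multiply each $u_j$ by a constant in $[0,1]$, so that $\tau\mathbb E|u_j|^2=t_j$. Then rotate the $u_j$ by independent uniform angles. The new vector still satisfies $p(u)\le1$, and $\Delta_t=2\tau\,\mathbb E\,\partial_u^2$. Now (8.1) follows from (2.1).

Consequently, $t\mapsto\Delta_t^kF(X)$ is a polynomial bounded by $(4\tau\|t\|_\infty)^k\|F\|_\infty$. We use the theorem of Bogdanowicz and Pełczyński (see [DI]): *a continuous scalar polynomial on $c_0$ is, on the unit ball, a uniform limit of polynomials in finitely many coordinates.* It shows that $t\mapsto(e^{h\Delta_t/4}F)(X)$ is, on bounded sets, uniformly continuous for coordinatewise convergence. Hence the limits

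$$(\mathcal H^\pm F)(X)=\lim_{\Lambda\uparrow\Gamma}(e^{\pm h\Delta_\Lambda/4}F)(X)$$

exist.

On bounded subsets of $S(p)$, derivatives are uniform limits of finite differences. So bounded pointwise limits remain in $S(p)$ and commute with derivatives. Thus $\mathcal H^\pm$ acts on $S(p)$, with norm at most $e^{h\tau/2}$. The same continuity gives

$$\mathcal H^\pm\mathcal H^\mp F=\lim_\Lambda\lim_{\Lambda'}e^{\pm h(\Delta_\Lambda-\Delta_{\Lambda'})/4}F=F.$$

The symbols $F\circ\pi_\Lambda$ are tame and belong to $S(p)$. By Theorem 1.3, their operators have norm at most $e^{h\tau/2}\|F\|_\infty$. Recall that a bounded operator $T$ is determined by its Wick symbol $X\mapsto\langle V_h(X)^*TV_h(X)\Omega,\Omega\rangle$. The Wick symbol of $Op_h(F\circ\pi_\Lambda)$ is $(e^{h\Delta_\Lambda/4}F)(\pi_\Lambda X)$, and it tends to $\mathcal H^+F(X)$.

The operators therefore converge weakly, and the limit has the Wick symbol $\mathcal H^+F$. This gives the upper bound in (1.8). The lower bound follows from $F=\mathcal H^-\mathcal H^+F$.

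Comparing Wick symbols shows that $V_h(X)^*Op_h(F)V_h(X)=Op_h(F(X+\cdot))$. With (1.8), this gives $Op_h(F)\in\mathcal L(p)$. Conversely, the Wick symbol $G$ of an operator $T\in\mathcal L(p)$ belongs to $S(p)$, and $T=Op_h(\mathcal H^-G)$. Finally, the Leibniz rule gives $\mathcal L(p)\mathcal L(p)\subset\mathcal L(2p)$, and $\tau(2p)=4\tau<\infty$. ∎

These operators agree with the earlier ones whenever both are defined.

In [A-J-N1], the symbol is bounded and continuous on a sequence space carrying the Gaussian measure. The hybrid operator attached to $\Lambda$ has the Wick symbol $\mathbb EF(X+G+\pi_{\Gamma\setminus\Lambda}G')$, where $G$ and $G'$ are independent Gaussian vectors of variance $h/2$. This tends to $\mathbb EF(X+G)=\mathcal H^+F(X)$.

In [A-J-N2] and [A-L-N2], the Weyl quadratic form is the integral of a stochastic extension of $F$ against an integrable Wigner function. By dominated convergence, it is the limit of the forms of the symbols $F\circ\pi_\Lambda$.

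The last argument also carries Theorem 1.5 b) beyond tame symbols. Let $p^2=\sum\lambda_j|X_j|^2$, with $(\lambda_j)$ as in that statement. Then the Weyl form of every scalar $F\in S(p)$ having a stochastic extension is bounded by $2N_h(p)\|F\|_\infty$.
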